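\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Magnitude, change of basis, and the sycamore twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The magnitude of a graph is a power series obtained by inverting a matrix of exponentiated distances. Roff proved, using magnitude homology, that it is unchanged by a regluing operation called the sycamore twist. We give a short proof of this theorem by elementary linear algebra. After one triangular change of basis, the data from which magnitude is computed are the same for the two gluings.
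\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\emph{Magnitude} is a measure of size for metric spaces, introduced by Leinster \cite{Lei13}. For a graph \(X\) it is the power series \(\Mag(X)\) obtained by inverting the matrix \(Z_X = (q^{d(u,v)})\) and adding up the entries \cite{Lei19}. It is also the graded Euler characteristic of the \emph{magnitude homology} of Hepworth and Willerton \cite{HW17}. A question about magnitude can therefore be approached through either matrices or chain complexes. This paper uses matrices to prove a theorem whose earlier proofs are homological or topological.

\paragraph{Magnitude and twisted gluings}

Two graphs \(G\) and \(H\) can often be glued along a common subgraph \(K\) in several ways. Leinster showed that when \(K\) is a single edge, both ways give the same magnitude (\cite{Lei19}, Theorem 5.2). Roff extended this to the \emph{sycamore twists} (Definition~\ref{def:sycamore}). Here \(K\) may be any convex subgraph and the gluing is altered by an isometry \(\alpha\) of \(K\), provided that each vertex of \(H\) either projects to \(K\) or has distances to \(K\) that are invariant under \(\alpha\).

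\begin{mainthm}[Roff \cite{Roff}, Theorem 6.5]
If \(X\) and \(Y\) are related by a sycamore twist, then
\[\Mag(X) = \Mag(Y).\]
\end{mainthm}

We know of two earlier proofs. Roff's matches up one class of generators of the magnitude chain complexes of \(X\) and \(Y\), and cancels the others by means of two filtrations and a contracting homotopy. Tajima and Yoshinaga (\cite{TY}, Section 5.4) apply discrete Morse theory to a CW complex, the magnitude homotopy type, and extend the theorem to finite metric spaces.

The proof given here is a single change of basis. Regard \(Z_X\) as a bilinear form, and replace each vertex \(h \in H \setminus K\) that has a projection \(\pi(h)\) by
\[h - q^{d(\pi(h),h)}\,\pi(h).\]
This vector is orthogonal to every vertex of \(G\), whichever gluing is used. The remaining vertices of \(H \setminus K\) are by hypothesis unaffected by the twist. So in the new basis the two gluings have the same matrix, and the theorem follows. The proof is self-contained. Like the theorem, it makes no assertion about the magnitude homology of \(X\) and \(Y\).

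\paragraph{Related arguments}

The closest precedent is Leinster's proof for a single edge. He writes down a solution of \(Z_Y w = \one\) by modifying the solution for \(X\) at the two gluing vertices, and verifies the equations case by case. Corollary~\ref{cor:weights} shows that our change of basis produces a modification of this kind for every sycamore twist. The coefficients \(q^{d(\pi(h),h)}\) also occur in his Lemma 4.8, on the way to the inclusion-exclusion formula. The division of \(H\) into two kinds of vertex is due to Leinster for an edge and to Roff in general.

The linear algebra has precedents too. Meckes \cite{Mec15} studies magnitude through the same bilinear form. When \(h\) is a leaf, our substitution is the familiar row and column operation for evaluating the determinant of \(Z_X\) for a tree (see \cite{BLP06} for that determinant). Cheng and Lin \cite{CL} use triangular congruences to show that certain families of graphs, including some formed by gluing along an edge, have ordinary distance matrices of equal determinant.

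\paragraph{The structure of this paper}

Section~\ref{sec:magnitude} defines magnitude and expresses it in an arbitrary basis. Section~\ref{sec:twists} defines sycamore twists and computes distances in a gluing. The theorem is proved in Section~\ref{sec:invariance}.

\section{Magnitude and change of basis}\label{sec:magnitude}

All graphs are finite, simple and undirected, and need not be connected. We write \(d_X(u,v)\) for the least length of an edge-path from \(u\) to \(v\) in \(X\), with the conventions \(\min \emptyset = \infty\) and \(q^\infty = 0\). Put \(R = \mathbb{Z}[[q]]\). The matrix \(Z_X = (q^{d_X(u,v)})_{u,v \in X}\) is the identity modulo \(q\), so it is invertible over \(R\).

\begin{defn}[\cite{Lei19}, Definition 2.1]
The \textbf{magnitude} of \(X\) is
\[\Mag(X) = \one^\tr Z_X^{-1} \one \in R,\]
where \(\one\) is the column vector with every entry \(1\).
\end{defn}

Let \(R^X\) be the free \(R\)-module on the vertices of \(X\). Give it the symmetric bilinear form and the linear functional defined on vertices by
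\[\ip{u}{v} = q^{d_X(u,v)}, \qquad \sigma(v) = 1.\]

\begin{lem}\label{lem:basis}
Let \((f_i)\) be any basis of \(R^X\). Let \(\Gamma\) be the matrix \((\ip{f_i}{f_j})\) and \(s\) the column vector \((\sigma(f_i))\). Then \(\Gamma\) is invertible and \(\Mag(X) = s^\tr \Gamma^{-1} s\).
\end{lem}

\begin{proof}
Let \(P\) be the invertible matrix whose columns are the \(f_i\). Then \(\Gamma = P^\tr Z_X P\) and \(s = P^\tr \one\). Hence \(\Gamma\) is invertible and \(Z_X^{-1} = P\,\Gamma^{-1} P^\tr\), which gives \(\one^\tr Z_X^{-1} \one = s^\tr \Gamma^{-1} s\).
\end{proof}

\section{Sycamore twists}\label{sec:twists}

Let \(K\) be a graph embedded as an induced subgraph in each of two graphs \(G\) and \(H\). Given an isometry (equivalently, an automorphism) \(\beta\) of \(K\), form a graph \(X_\beta\) from \(G \sqcup H\) by identifying, for each \(k \in K\), the vertex \(k\) of \(G\) with the vertex \(\beta(k)\) of \(H\), and merging double edges.

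We regard \(G\) as a subgraph of \(X_\beta\), and write \(h \mapsto \ol{h}\) for the embedding of \(H\), whose image we call \(\ol{H}\). Thus
\[X_\beta = G \cup \ol{H}, \qquad G \cap \ol{H} = K, \qquad \ol{\beta(k)} = k \quad (k \in K).\]

\begin{defn}[\cite{Lei19}, Section 4]
The subgraph \(K\) is \textbf{convex} in \(X_\beta\) if distances between its vertices are the same in \(K\) as in \(X_\beta\). A vertex \(h \in H\) \textbf{projects} to \(K\) if there is a vertex \(\pi(h) \in K\) at finite distance from \(h\) such that
\begin{equation}\label{eq:project}
d_H(k,h) = d_H(k,\pi(h)) + d_H(\pi(h),h) \qquad \text{for all } k \in K.
\end{equation}
\end{defn}

Such a vertex \(\pi(h)\) is the unique nearest vertex of \(K\) to \(h\) in \(H\). It does not depend on \(\beta\).

\begin{defn}[\cite{Roff}, Definition 3.3]\label{def:sycamore}
Let \(\alpha\) be an isometry of \(K\). The graphs \(X = X_\id\) and \(Y = X_\alpha\) are related by a \textbf{sycamore twist} if \(K\) is convex in both, and each \(h \in H\) either projects to \(K\) or satisfies
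\begin{equation}\label{eq:neutral}
d_H(\alpha(k),h) = d_H(k,h) \qquad \text{for all } k \in K.
\end{equation}
\end{defn}

We need only the standard description of distances in a convex gluing. It appears in \cite{Roff} as Lemma 4.2, building on Lemmas 4.3 and 4.4 of \cite{Lei19}, and we include a proof.

\begin{lem}\label{lem:distance}
Suppose that \(K\) is convex in \(X_\beta\), and let \(d\) be the metric of \(X_\beta\). Then for all \(g,g' \in G\) and \(h,h' \in H\),
\begin{gather}
d(g,g') = d_G(g,g'), \qquad d(\ol{h},\ol{h'}) = d_H(h,h'), \label{eq:same}\\
d(g,\ol{h}) = \min_{k \in K} \bigl( d_G(g,k) + d_H(\beta(k),h) \bigr). \label{eq:cross}
\end{gather}
\end{lem}

\begin{proof}
In each equation the left side is at most the right, since edge-paths in \(G\) and \(H\) give edge-paths in \(X_\beta\). For the reverse inequalities we may assume that the left side is finite, and choose a shortest edge-path realizing it.

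On such a path from \(g\) to \(g'\), a maximal run of edges outside \(G\) lies in \(\ol{H}\) and has both ends in \(G\), hence in \(K\). By convexity, each such run can be replaced by an edge-path in \(K\) that is no longer. The result lies in \(G\), so \(d_G(g,g') \leq d(g,g')\). The same argument applies to \(\ol{H}\), proving (\ref{eq:same}).

On such a path from \(g\) to \(\ol{h}\), let \(k\) be the first vertex in \(\ol{H}\). Either \(k = g\) or the edge leading to \(k\) lies in \(G\), so \(k \in K\). By (\ref{eq:same}) the path has length \(d_G(g,k) + d_H(\beta(k),h)\), proving (\ref{eq:cross}).
\end{proof}

\section{Invariance of magnitude under sycamore twists}\label{sec:invariance}

\begin{thm}\label{thm:main}
If \(X\) and \(Y\) are related by a sycamore twist, then
\[\Mag(X) = \Mag(Y).\]
\end{thm}

\begin{proof}
Let \(\beta\) be either \(\id\) or \(\alpha\), and work in \(X_\beta\), with metric \(d\). For \(h \in H \setminus K\), define
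\[
f_h = \begin{cases}
\ol{h} - q^{d_H(\pi(h),h)}\, \ol{\pi(h)} & \text{if \(h\) projects to \(K\),}\\
\ol{h} & \text{otherwise.}
\end{cases}
\]
Each \(\ol{\pi(h)}\) is a vertex of \(G\), so the vertices \(g \in G\) together with the vectors \(f_h\) form a basis of \(R^{X_\beta}\). By Lemma~\ref{lem:basis}, it suffices to show that the values of \(\sigma\) and \(\ip{-}{-}\) on this basis do not depend on \(\beta\).

By (\ref{eq:same}), the embeddings of \(R^G\) and \(R^H\) in \(R^{X_\beta}\) preserve \(\ip{-}{-}\), and they clearly preserve \(\sigma\). So \(\sigma(g)\) and \(\ip{g}{g'}\) can be computed in \(R^G\), and do not depend on \(\beta\). Likewise, each \(f_h\) is the image of an element of \(R^H\) defined without reference to \(\beta\), so \(\sigma(f_h)\) and \(\ip{f_h}{f_{h'}}\) do not depend on \(\beta\).

This leaves \(\ip{g}{f_h}\). If \(h\) does not project to \(K\), then \(\ip{g}{f_h} = q^{d(g,\ol{h})}\), which is independent of \(\beta\) by (\ref{eq:cross}) and (\ref{eq:neutral}). If \(h\) projects to \(K\), then substituting (\ref{eq:project}) into (\ref{eq:cross}) gives
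\begin{align*}
d(g,\ol{h}) &= \min_{k \in K} \bigl( d_G(g,k) + d_H(\beta(k),\pi(h)) \bigr) + d_H(\pi(h),h)\\
&= d\bigl(g,\ol{\pi(h)}\bigr) + d_H(\pi(h),h),
\end{align*}
so \(\ip{g}{f_h} = 0\) for both choices of \(\beta\).
\end{proof}

The theorem is now proved, and we close with some by-products. The vector \(w_X = Z_X^{-1}\one\) is called the \textbf{weighting} of \(X\). In the next statement we identify the vertex sets of both \(X\) and \(Y\) with \(G \sqcup (H \setminus K)\).

\begin{cor}\label{cor:weights}
If \(X\) and \(Y\) are related by a sycamore twist, then \(\det Z_X = \det Z_Y\). The weightings \(w_X\) and \(w_Y\) agree outside \(K\), and for \(k \in K\),
\[w_Y(k) = w_X(k) + m(k) - m(\alpha(k)),\]
where \(m(k)\) is the sum of \(q^{d_H(k,h)} w_X(h)\) over the projecting vertices \(h \in H \setminus K\) with \(\pi(h) = k\).
\end{cor}

\begin{proof}
Use the notation of Lemma~\ref{lem:basis} for the basis above. The matrix \(P\) is unitriangular when the vertices of \(G\) are listed first, so \(\det Z_{X_\beta} = \det \Gamma\), which is independent of \(\beta\). The weighting of \(X_\beta\) is \(Pc\), where \(c = \Gamma^{-1}s\) is also independent of \(\beta\). The entries of \(Pc\) are \(c_v\) at \(v \notin K\) and \(c_k - m(\beta(k))\) at \(k \in K\). Now compare \(\beta = \id\) with \(\beta = \alpha\).
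\end{proof}

\begin{rmk}
Roff observes that the theorem is not a direct consequence of inclusion-exclusion, because edges may join the projecting vertices of \(H \setminus K\) to the non-projecting ones (\cite{Roff}, Remark 4.9). Such edges cause no difficulty above, since the products \(\ip{f_h}{f_{h'}}\) are determined within \(H\) and never have to be evaluated.
\end{rmk}

\begin{rmk}
The proof of Theorem~\ref{thm:main} uses the graph structure only through Lemma~\ref{lem:distance}. For finite metric spaces glued along a common subspace, (\ref{eq:same}) and (\ref{eq:cross}) are the definition of the glued metric. Taking \(R\) to be the ring of Hahn series with non-negative real exponents, the same proof therefore gives the extension to finite metric spaces due to Tajima and Yoshinaga \cite{TY}.
\end{rmk}

\end{document}
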